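# Spherical analysis on Riemannian symmetric superspaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alldridge and Palzer determined the asymptotics and the Harish-Chandra expansion of spherical superfunctions for three rank-one families of non-compact Riemannian symmetric superspaces. We prove both results in arbitrary rank. We also prove an inversion formula and a Paley–Wiener theorem for the spherical transform in arbitrary rank. The proofs rest on finite difference operators in the spectral parameter, which relate the superspace to its underlying symmetric space.

## 1. Setting and results

### 1.1 Setting

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a finite-dimensional complex Lie superalgebra with an involution $\theta$ preserving a nondegenerate even supersymmetric invariant form $(\cdot,\cdot)$. Let $G\supset K$ be corresponding *cs* Lie supergroups, as in [AP1]. A subscript $0$ denotes bodies and even parts. We assume that $G_0$ is connected real reductive, with Cartan involution $\theta$ and compact fixed group $K_0$.

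Let $\mathfrak a$ be maximal abelian in the real form of $\mathfrak p_0$, and let $\mathfrak m=\mathfrak z_{\mathfrak k}(\mathfrak a)$. Let $\Sigma$ and $\Sigma_0$ be the roots of $\mathfrak a$ in $\mathfrak g$ and $\mathfrak g_0$, and let $W$ be the Weyl group of $\Sigma_0$. A root is *singular* if no multiple of it lies in $\Sigma_0$. We assume:

* **(S1)** $\mathfrak g=\mathfrak m\oplus\mathfrak a_{\mathbb C}\oplus\bigoplus_{\alpha\in\Sigma}\mathfrak g^\alpha$, and the roots and the form are real on $\mathfrak a$.
* **(S2)** If $\alpha,t\alpha\in\Sigma$ with $t>1$, then $t=2$ and $\alpha$ is not singular.

These conditions hold for the *standard pairs*. By this we mean the pairs with an Iwasawa decomposition (listed in [RSS]) and the diagonal pairs built from $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(m|2n)$, $F(4)$, $G(3)$, and $D(2,1;t)$ with $t$ real. They include the three families of [AP1]. The $\mathrm{GL}(1|1)$ example there uses another real form of the abelian group $K_0$, which does not affect the spherical functions.

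The induced form $\langle\cdot,\cdot\rangle$ on $\mathfrak a^*$ may be indefinite. For anisotropic $\alpha$ put $\lambda_\alpha=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$. Write $\dim\mathfrak g^\alpha=m^0_\alpha\,|\,2n_\alpha$ and $m_\alpha=m_\alpha^0-2n_\alpha$.

Fix an open chamber $\mathfrak a^+$ of $\Sigma$. It lies in a chamber $\mathfrak a_0^+$ of $\Sigma_0$. Let $A^+\subset A_0^+$ be their exponentials, and put
$$\rho_0=\tfrac12\sum_{\alpha>0}m^0_\alpha\alpha,\quad \rho_1=\sum_{\alpha>0}n_\alpha\alpha,\quad\rho=\rho_0-\rho_1,\quad \Lambda=\mathbb Z\Sigma,\quad\Lambda^+=\mathbb Z_{\ge0}\Sigma^+.$$

Write $g\in Ke^{H(g)}N$ for the Iwasawa decomposition. Let $X=K\backslash G\cong A\times N$, with origin $o$, and let $M=Z_K(\mathfrak a)$. For $\lambda\in\mathfrak a^*_{\mathbb C}$ and $f\in C_c^\infty(X)^K$ define
$$E_\lambda=e^{(\lambda-\rho)H},\qquad \phi_\lambda(g)=\int_{K/M}E_\lambda(gk)\,Dk,\qquad \tilde f(\lambda)=\int_X fE_{-\lambda}\,Dx .$$
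Here $Dk$ and $Dx$ are nonzero invariant Berezinian densities, related by (2.2) below.

The formal Harish-Chandra series is $\Phi_\lambda=e^{\lambda-\rho}\sum_{\nu\in\Lambda^+}\Gamma_\nu(\lambda)e^{-2\nu}$, where $\Gamma_0=1$ and
$$2\langle\lambda-\nu,\nu\rangle\Gamma_\nu=\sum_{\alpha>0}m_\alpha\sum_{j\ge1}\langle\lambda-\rho-2\nu+2j\alpha,\alpha\rangle\,\Gamma_{\nu-j\alpha}.$$
With products over indivisible positive roots and a constant $\kappa\neq0$, put
$$c(\lambda)=\kappa\prod_{\langle\alpha,\alpha\rangle=0}\langle\lambda,\alpha\rangle^{n_\alpha}\prod_{\langle\alpha,\alpha\rangle\ne0}\frac{2^{-\lambda_\alpha}\Gamma(\lambda_\alpha)}{\Gamma\big(\frac12(\lambda_\alpha+\frac{m_\alpha}2+1)\big)\,\Gamma\big(\frac12(\lambda_\alpha+\frac{m_\alpha}2+m_{2\alpha})\big)}.\tag{1.1}$$

We write $E^0_\mu,\phi^0_\mu,\Phi^0_\mu,c^0$ for the classical objects on $X_0=K_0\backslash G_0$, and $\hat\varphi$ for the classical spherical transform. The measure $d\lambda$ on translates of $i\mathfrak a^*$ is Fourier dual to the Haar measure $da$.

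### 1.2 Previous results

* Alldridge and Palzer [AP1, Theorems A and B] proved the limit formula for $c(\lambda)$ and the expansion of $\phi_\lambda$ for three rank-one families.
* Alldridge and Schmittner [AS] evaluated $\int_{\bar N}e^{-(\lambda+\rho)H(\bar n)}D\bar n$ in arbitrary rank as the product (1.1).
* Alldridge and Palzer [AP2] inverted the Fourier transform, including its non-radial part, on the rank-one super-hyperbolic spaces. This extended work of Zirnbauer [Z]. They also announced a rank-one Paley–Wiener theorem [P].
* Reif, Sahi, Serganova and Sherman [RSSS], sharpening [A], described the eigenvalue polynomials of the invariant differential operators.

To my knowledge, the expansion, the inversion formula and the Paley–Wiener theorem have not been proved in general rank.

### 1.3 New results

Let $\mathcal T$ be the finite set $\{\rho_1-2\nu:\ \nu\in\Lambda^+,\ 2\rho_1-2\nu\in\Lambda^+\}$.

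**Theorem A (expansion).** *For a suitable $\kappa\ne0$ the following hold.*

1. *There are rational functions $r_\tau$ such that*
$$\Phi_\lambda=\sum_{\tau\in\mathcal T}r_\tau(\lambda)\,\Phi^0_{\lambda+\tau},\qquad \phi_\lambda|_{X_0}=\sum_{\tau\in\mathcal T}\frac{c(\lambda)\,r_\tau(\lambda)}{c^0(\lambda+\tau)}\,\phi^0_{\lambda+\tau}.$$
*In particular, for $\lambda$ off a locally finite union of hyperplanes, $\Phi_\lambda$ converges absolutely on all of $A_0^+$, across the walls of the singular roots.*
2. *We have $\phi_{w\lambda}=\phi_\lambda$ for $w\in W$. As meromorphic functions of $\lambda$,*
$$\phi_\lambda=\sum_{w\in W}c(w\lambda)\,\Phi_{w\lambda}\quad\text{on }A_0^+ .$$
3. *If $h\in\mathfrak a^+$ and $\operatorname{Re}\lambda_\alpha>0$ for all $\alpha\in\Sigma_0^+$, then*
$$\lim_{t\to\infty}e^{-t(\lambda-\rho)(h)}\phi_\lambda(e^{th})=c(\lambda).$$

A $K$-invariant superfunction $f$ is determined by $f_0=f|_{X_0}$ (see §2). So the next theorem inverts $f\mapsto\tilde f$.

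**Theorem B (inversion).** *Let $f\in C_c^\infty(X)^K$.*

1. *We have*
$$\widehat{f_0}(\mu)=\sum_{\tau\in\mathcal T}\frac{c^0(-\mu)\,r_\tau(\mu-\tau)}{c(\tau-\mu)}\,\tilde f(\mu-\tau).$$
*Classical inversion then recovers $f_0$ at every point of $X_0$.*
2. *There is $C>0$, independent of $f$, with the following property. If $\eta\in\mathfrak a^*$ satisfies $\eta_\alpha<0$ on $\Sigma_0^+$ and $|\langle\eta,\alpha\rangle|\ge C$ on $\Sigma$, then*
$$f(a)=\int_{\eta+i\mathfrak a^*}\tilde f(\lambda)\,\Phi_\lambda(a)\,\frac{d\lambda}{c(-\lambda)}\qquad(a\in A_0^+).$$

Fix an invariant positive definite metric on $X_0$. Let $C_R^\infty$ denote (super)functions supported in the closed ball of radius $R$ about $o$. Let $PW_R$ be the space of entire functions on $\mathfrak a_{\mathbb C}^*$ with
$$|F(\lambda)|\le C_j(1+|\lambda|)^{-j}e^{R|\operatorname{Re}\lambda|}\quad\text{for all }j.$$
Consider the condition
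$$F(\lambda+j\alpha)=F(\lambda-j\alpha)\quad\text{whenever }\alpha\text{ is singular},\ \langle\lambda,\alpha\rangle=0,\ 1\le j\le n_\alpha.\tag{Q}$$

**Theorem C (Paley–Wiener).** *For every standard pair and every $R>0$, the map $f\mapsto\tilde f$ is a bijection*
$$C_R^\infty(X)^K\longrightarrow\{F\in PW_R:\ F\text{ is $W$-invariant and satisfies (Q)}\}.$$
*For isotropic $\alpha$ and $F\in PW_R$, condition (Q) at $\alpha$ is equivalent to $F|_{\alpha^\perp}=0$.*

The restriction to standard pairs is used only for surjectivity, through the following known result. Let $J$ be the algebra of $W$-invariant polynomials satisfying (Q).

**(HC)** *For a standard pair, every $P\in J$ has the form $P(\lambda)=\omega(E_{-\lambda})$, where $\omega$ is a $K$-invariant distribution supported at $o$.*

This is the surjectivity in [RSSS, Theorem 1.1], after the $\rho$-shift. There (Q) is imposed at all roots, but at non-singular roots it follows from $W$-invariance. For diagonal pairs (HC) is the theorem of Sergeev and Kac–Gorelik [S, G]. Passing from $\mathfrak{sl}$ to $\mathfrak{gl}$ adds at most a central variable.

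Formula (1.1) is due to [AS]. We reprove it in the range we need, to cover all convergence questions and all rank-one types. The contour in B(2) is modelled on the pseudo-wave packets of [BS]. We do not treat superspaces whose body has a compact factor.

## 2. Preliminaries

The algebra $\mathcal U(\mathfrak g)$ acts on superfunctions on $X$ by right differentiation. The Casimir element $\Omega$ acts on $E_\lambda$ by $\langle\lambda,\lambda\rangle-\langle\rho,\rho\rangle$.

*Generic* means outside a countable union of affine hyperplanes. We take this union stable under $W$, under $\lambda\mapsto-\lambda$, and under translation by $\Lambda$. For generic $\lambda$ the numbers $\langle\lambda+\nu,\lambda+\nu\rangle$, $\nu\in\Lambda$, are distinct.

A rational function with values in a finite-dimensional space is *admissible* if its denominator is a product of affine functions. Dominance always refers to $\Sigma_0^+$.

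Let $h_\alpha\in\mathfrak a$ be dual to $\alpha$. Let $Y$ be a point of $\mathfrak g^\alpha$, that is, an even element of $\mathfrak g^\alpha$ tensored with a Grassmann algebra. Then $[Y,\theta Y]$ centralises $\mathfrak a$ and is negated by $\theta$. By (S1) and invariance of the form,
$$[Y,\theta Y]=(Y,\theta Y)\,h_\alpha.\tag{2.1}$$
For real nonzero $Y\in\mathfrak g_0^\alpha$ this is a negative multiple of the coroot. Hence non-singular roots are anisotropic, and $-\langle\alpha,\alpha\rangle(Y,\theta Y)>0$ for such $Y$.

**Polar coordinates.** The map $A^+\times M\backslash K\to X$, $(a,k)\mapsto oak$, is an open embedding on bodies. On $\mathfrak k\cap(\mathfrak g^\alpha+\mathfrak g^{-\alpha})$ its differential is $\sinh\alpha$ times a fixed isomorphism onto $\mathfrak p\cap(\mathfrak g^\alpha+\mathfrak g^{-\alpha})$, which is orthogonal to $\mathfrak a$. So it is an open embedding of supermanifolds.

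Transport $Dk$ to $M\backslash K$ by inversion. We normalise $Dx$ so that in these coordinates
$$Dx=\delta\,da\,Dk,\qquad \delta=\frac{\delta_0}{\delta_1},\quad \delta_0=\prod_{\alpha>0}(2\sinh\alpha)^{m^0_\alpha},\quad\delta_1=\prod_{\alpha>0}(2\sinh\alpha)^{2n_\alpha}.\tag{2.2}$$
On $X_0$ we use $dx=\delta_0\,da\,dk$, with $dk$ a probability measure. In Iwasawa coordinates $Dx=a^{2\rho}da\,Dn$.

Every $f\in C_c^\infty(A^+)$ thus extends to an element of $C_c^\infty(X)^K$. The polar charts of all chambers cover a dense open set, so a $K$-invariant superfunction is determined by its restriction to $A$.

The operator $\Omega$ is the Laplace–Beltrami operator of $X$. For dual bases $h_i,h^i$ of $\mathfrak a$, its radial part is therefore
$$\mathcal L=\delta^{-1}\sum_i\partial_{h_i}\,\delta\,\partial_{h^i}.$$
The recursion in §1.1 says that $\mathcal L\Phi_\lambda=(\langle\lambda,\lambda\rangle-\langle\rho,\rho\rangle)\Phi_\lambda$. The function $\phi_\lambda|_{A^+}$ satisfies the same equation.

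We also need
$$\psi_\lambda(a)=\int_{M\backslash K}E_\lambda(ak)\,Dk .$$
Since $M$ may have volume zero, we do not identify $\psi_\lambda$ with $\phi_\lambda$. For $f\in C_c^\infty(A^+)$,
$$\tilde f(-\lambda)=\int_{A^+}f\,\psi_\lambda\,\delta\,da.\tag{2.3}$$
As $\Omega$ is symmetric, $\psi_\lambda$ satisfies the same eigenvalue equation.

**Classical results.** We use the following facts from [H2, Ch. IV] and [H3, Ch. III, Theorem 5.1]. A Euclidean factor of $X_0$ is handled by a partial Fourier transform.

**(C1)** On $A_0^+$ we have $\phi^0_\mu=\sum_wc^0(w\mu)\Phi^0_{w\mu}$. The series converge absolutely and locally uniformly for $\mu$ off a locally finite union of hyperplanes. Spherical functions from distinct $W$-orbits are linearly independent, and $c^0(\mu)c^0(-\mu)$ is $W$-invariant.

**(C2)** For $a\in A_0^+$, the function $\Phi_\mu^0(a)/c^0(-\mu)$ is holomorphic where $-\operatorname{Re}\mu$ is dominant. It is polynomially bounded there when $\operatorname{Re}\mu$ is bounded. For $\varphi\in C_c^\infty(X_0)^{K_0}$ and $-\eta$ dominant,
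$$\varphi=\frac1{|W|}\int_{i\mathfrak a^*}\hat\varphi(\mu)\,\phi^0_\mu\,\frac{d\mu}{|c^0(\mu)|^{2}},\qquad \varphi(a)=\int_{\eta+i\mathfrak a^*}\hat\varphi(\mu)\,\Phi^0_\mu(a)\,\frac{d\mu}{c^0(-\mu)}.$$

**(C3)** Put $\hat\varphi(\mu,k)=\int_{X_0}\varphi(x)E^0_{-\mu}(xk)\,dx$. This transform is injective on $C_R^\infty(X_0)$. Its image consists of the smooth $\Psi$ on $\mathfrak a^*_{\mathbb C}\times K_0/M_0$ that lie in $PW_R$ uniformly in $k$ and for which $\int_{K_0}\Psi(\mu,k)E^0_\mu(xk)\,dk$ is $W$-invariant in $\mu$ for every $x$.

## 3. Two difference formulas

Let $\mathcal P=\bigoplus_{\sigma\in\Lambda^+}\mathcal P_\sigma$ be the polynomial superfunctions on $N$, where $p\in\mathcal P_\sigma$ means $p(a^{-1}na)=a^{-\sigma}p(n)$. We regard them as functions on $X=A\times N$.

For $Y\in\mathfrak g$, decompose $\operatorname{Ad}(n)Y$ according to (S1). The components are polynomial in $n$, and for $Z\in\mathfrak g^{-\alpha}$ we have
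$$\operatorname{Ad}(a)Z\equiv-a^{-2\alpha}\operatorname{Ad}(a)\theta Z\pmod{\mathfrak k}.$$
So $Y$ acts on $A\times N$ by a vector field whose coefficients are polynomials in $n$ and in the $a^{-2\alpha}$, $\alpha>0$. Consequently
$$\mathcal F_\lambda=\bigoplus_{\nu\in\Lambda^+}\mathcal P\,E_{\lambda-2\nu}\tag{3.1}$$
is a $\mathfrak g$-module, with action polynomial in $\lambda$. The terms with $\nu\ne0$ form a submodule $\mathcal F'_\lambda$.

**Lemma 1.** *For $p\in\mathcal P_\sigma$ there are admissible $\mathcal U(\bar{\mathfrak n})$-valued functions $u_\nu$ with*
$$pE_\lambda=\sum_{\nu\in\Lambda^+,\ \sigma-2\nu\in\Lambda^+}u_\nu(\lambda)E_{\lambda-2\nu}.$$
*For generic $\lambda$ we have $\mathcal F_\lambda=\bigoplus_{\nu\in\Lambda^+}\mathcal U(\mathfrak g)E_{\lambda-2\nu}$.*

*Proof.* The function $E_\lambda$ has weight $\lambda-\rho$ and is killed by $\mathfrak m+\mathfrak n$. It gives a $\mathfrak g$-map
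$$\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak m+\mathfrak a+\mathfrak n)}\mathbb C_{\lambda-\rho}\longrightarrow\mathcal F_\lambda/\mathcal F'_\lambda .$$
In weight $\lambda-\rho-\sigma$ this is a map $S_\sigma(\lambda):\mathcal U(\bar{\mathfrak n})_{-\sigma}\to\mathcal P_\sigma$. It is polynomial in $\lambda$, and the two spaces have the same dimension.

We use the usual Casimir argument for Verma modules. If $S_\sigma(\lambda)$ is singular, the kernel of the $\mathfrak g$-map contains a nonzero $\mathfrak n$-invariant vector of weight $\lambda-\rho-\sigma'$, with $\sigma'\neq0$ and $\sigma',\sigma-\sigma'\in\Lambda^+$. On that vector $\Omega$ acts as
$$\langle\lambda-\sigma',\lambda-\sigma'\rangle-\langle\rho,\rho\rangle+\Omega',$$
for a fixed $\Omega'\in\mathcal U(\mathfrak m)$. Hence $2\langle\lambda,\sigma'\rangle-\langle\sigma',\sigma'\rangle$ is an eigenvalue of $\Omega'$ on the $\mathfrak m$-module $\mathcal U(\bar{\mathfrak n})_{-\sigma'}$. This confines $\lambda$ to finitely many hyperplanes, so $S_\sigma^{-1}$ is admissible.

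Put $u_0=S_\sigma^{-1}p$. By weights, $pE_\lambda-u_0(\lambda)E_\lambda$ lies in $\bigoplus_{\nu\ne0}\mathcal P_{\sigma-2\nu}E_{\lambda-2\nu}$. Induction on $\sigma$ proves the formula. The last sum in the lemma is direct because $\Omega$ has distinct eigenvalues on its terms. ∎

By the Iwasawa decomposition, $\mathcal U(\mathfrak g)E_\lambda=\mathbb CE_\lambda+\mathfrak k\,\mathcal U(\mathfrak g)E_\lambda$. Functions in the second summand vanish at $o$. So every $\mathfrak k$-invariant functional $T$ satisfies
$$T(\varphi)=\varphi(o)\,T(E_\lambda)\qquad(\varphi\in\mathcal U(\mathfrak g)E_\lambda).\tag{3.2}$$
Lemma 1 and (3.2) also apply to $G_0$.

Let $\xi\in\mathcal P_{2\rho_1}$ be the product of all odd coordinates of $N$. For $\varphi\in C^\infty(X_0)$ put $\iota\varphi=\xi a^{2\rho_1}\varphi$. After scaling $\xi$,
$$\int_Xf\,\iota\varphi\,Dx=\int_{X_0}f_0\,\varphi\,dx\quad(f\in C_c^\infty(X)),\qquad \iota E^0_\mu=\xi E_{\mu+\rho_1}.\tag{3.3}$$
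The first identity shows that $\iota$ is $G_0$-equivariant.

**Proposition 2.** *There are admissible functions $b_\tau$ and $d_\tau$, finitely many of them nonzero, such that*
$$\widehat{f_0}(\mu)=\sum_{\tau\in\mathcal T}b_\tau(\mu)\,\tilde f(\mu-\tau)\qquad(f\in C_c^\infty(X)^K),\tag{3.4}$$
$$\phi_\lambda|_{X_0}=\sum_{\tau\in\rho_1-2\Lambda^+}d_\tau(\lambda)\,\phi^0_{\lambda+\tau}.\tag{3.5}$$

*Proof.* Lemma 1 gives $\iota E^0_{-\mu}=\xi E_{\rho_1-\mu}=\sum_{\tau\in\mathcal T}v_\tau(\mu)E_{\tau-\mu}$ with admissible $v_\tau$. Integrate against $f$ and use (3.2) and (3.3). This proves (3.4).

For (3.5), let $\mathfrak s$ be an $M_0$-stable complement to the odd part of $\mathfrak m$ in the odd part of $\mathfrak k$. The map $(k,Y)\mapsto k\exp Y$ identifies $K_0\times_{M_0}\mathfrak s$ with $K/M$, equivariantly for $K_0$. Integrating over the odd space $\mathfrak s$ first gives an element $v\in\mathcal U(\mathfrak k)$ with $\int_{K/M}\varphi\,Dk=\int_{K_0}v\varphi\,dk$. Thus
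$$\phi_\lambda(x)=\int_{K_0}(vE_\lambda)(xk)\,dk\qquad(x\in X_0).$$

We have $E_\lambda|_{X_0}=E^0_{\lambda+\rho_1}$. By (3.1) and Lemma 1 for $G_0$, the function $(vE_\lambda)|_{X_0}$ is a finite sum $\sum_{\tau\in\rho_1-2\Lambda^+} v'_\tau(\lambda)E^0_{\lambda+\tau}$ with admissible $\mathcal U(\mathfrak g_0)$-valued $v'_\tau$. Apply (3.2) for $G_0$ to the functional $\varphi\mapsto\int_{K_0}\varphi(xk)\,dk$. ∎

## 4. Asymptotics for large parameters

**Lemma 3.** *There is a basis $\varpi_1,\dots,\varpi_\ell$ of $\mathfrak a^*$, consisting of strictly dominant weights, with*
$$e^{\varpi_jH(ak)}=a^{\varpi_j}\sum_{\nu\in\Lambda^+}a^{-\nu}p_{j,\nu}(k)\qquad(a\in A,\ k\in K).$$
*The sums are finite. The $p_{j,\nu}$ are even, bi-$M$-invariant, and real on $K_0$.*

*Proof.* Let $\Pi=\{\sigma\in\mathfrak a^*:\sigma_\alpha\in\mathbb Z\text{ for all }\alpha\in\Sigma_0\}$. It contains $2\Lambda$. By the Cartan–Helgason theorem, $e^{\sigma H}|_{X_0}$ is $\mathfrak g_0$-finite for dominant $\sigma\in\Pi$.

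For $g=kan\in G_0$ we have $\theta(g)^{-1}g=\theta(n)^{-1}a^2n$. In the complex adjoint group, the big Bruhat cell is the non-vanishing set of the $\mathfrak n_0$-minor of $\operatorname{Ad}$, and the $N$-component is a regular map on that cell. At $\theta(g)^{-1}g$ the minor equals $a^{4\rho_0}$. So any polynomial $p$ on $N_0$ becomes $\mathfrak g_0$-finite after multiplication by a power of $e^{4\rho_0H}$. Hence $p\,e^{\sigma H}$ is $\mathfrak g_0$-finite on $X_0$ for all sufficiently dominant $\sigma\in\Pi$.

Let $\mathcal V\subset\mathcal U(\mathfrak g)$ be the symmetrised exterior algebra of the odd part of $\mathfrak g$. The map $\varphi\mapsto(u\mapsto (u\varphi)|_{X_0})$ is an injective $\mathfrak g_0$-map into $\operatorname{Hom}(\mathcal V,C^\infty(X_0))$. By (3.1), the components of $e^{\varpi H}$ are combinations of functions $p\,e^{(\varpi-2\nu)H}$, with $(p,\nu)$ in a finite list independent of $\varpi$.

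So for sufficiently dominant $\varpi\in\Pi$, the superfunction $e^{\varpi H}$ is $\mathfrak g_0$-finite. It then generates a finite-dimensional $\mathfrak g$-module with weights in $\varpi-\Lambda^+$. This module is $G$-stable by analyticity. Expanding the right translate by $k$ in a weight basis gives the formula.

Such $\varpi$ span $\mathfrak a^*$. The properties of the $p_{j,\nu}$ follow from linear independence of the characters $a^{-\nu}$. ∎

Write $\lambda-\rho=\sum s_j\varpi_j$, and call $\lambda$ *deep* if all $\operatorname{Re}s_j$ are sufficiently large. Fix $h_*\in\mathfrak a^+$ at which distinct elements of $\Lambda$ take distinct values.

Let $\varphi_\lambda$ be a family of functions on $A^+$ and $\Psi_\lambda$ a family of formal exponential series. We write $\varphi_\lambda\sim\Psi_\lambda$ if the following holds for every $T$. For all sufficiently deep generic $\lambda$, the difference between $\varphi_\lambda$ and a long enough partial sum of $\Psi_\lambda$, evaluated at $e^{th_*}$, is $O(e^{t(\operatorname{Re}\lambda(h_*)-T)})$.

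If the coefficients of $\Psi_\lambda$ are meromorphic in $\lambda$, they are determined by the family $\varphi_\lambda$. By (C1), $\phi^0_\mu\sim c^0(\mu)\Phi^0_\mu$.

**Lemma 4.** *For deep $\lambda$, the integral $I(\lambda)=\int_{\bar N}E_{-\lambda}(\bar n)\,D\bar n$ converges in exponential coordinates. Moreover*
$$\phi_\lambda\sim I(\lambda)\Phi_\lambda,\qquad\psi_\lambda\sim I(\lambda)\Phi_\lambda .$$

*Proof.* **Convergence.** On $\bar N_0$ the Iwasawa components have polynomial growth, and classically $e^{\varpi_jH(\bar n)}\ge C(1+|\log\bar n|)^\epsilon$ for some $\epsilon>0$. By the description of the vector fields in §3, all derivatives of $H$ on $\bar N$, even or odd, have polynomial growth.

So for deep $\lambda$, any prescribed number of derivatives of $E_{-\lambda}|_{\bar N}$ decay faster than any prescribed power. This gives convergence. It also justifies Fubini's theorem and polynomial changes of variables with polynomial inverse.

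**The expansions.** Put $\zeta=(a^{-\alpha})_{\alpha>0}$. By Lemma 3,
$$a^{\rho-\lambda}E_\lambda(ak)=\prod_j|P_j(\zeta,k)|^{s_j},$$
with $P_j$ polynomial in $\zeta$ and real on the body. The function $|t|^s$ is $C^m$ when $\operatorname{Re}s>m$, and Berezin integration over a compact supermanifold has finite order. Hence $a^{\rho-\lambda}\phi_\lambda(a)$ and $a^{\rho-\lambda}\psi_\lambda(a)$ are given by functions of $\zeta\in\mathbb R^{\Sigma^+}$ with any prescribed finite smoothness, once $\lambda$ is deep enough.

After conjugation by $e^{\lambda-\rho}$, the operator $\mathcal L$ is a polynomial in the Euler operators $\zeta_\alpha\partial/\partial\zeta_\alpha$ with coefficients analytic at $0$. These operators preserve the order of vanishing of a Taylor remainder. So the Taylor polynomials, with $\zeta_\alpha=e^{-\alpha}$ substituted, satisfy the eigenvalue equation to any prescribed order. For generic $\lambda$ that equation determines the coefficients from the constant term. Both expansions are therefore multiples of $\Phi_\lambda$.

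**The constant terms.** They are the integrals of $\prod_j|p_{j,0}|^{s_j}$ over $K/M$ and over $M\backslash K$. On the dense open set where $k=\bar nma'n$, we have
$$H(ak)=H(a\bar na^{-1})+\log a+\log a',$$
so $p_{j,0}(k)=(a')^{\varpi_j}$. The element $k^{-1}=\theta(k)^{-1}$ has the same component $a'$. Thus $p_{j,0}(k^{-1})=p_{j,0}(k)$, and the two integrals agree.

The Iwasawa projection $\bar N\to K/M$ is an open embedding, and it pulls $Dk$ back to $e^{-2\rho H}D\bar n$ [AS, Proposition 4.4]. It pulls $p_{j,0}$ back to $e^{-\varpi_jH}$. In particular $p_{1,0}$ vanishes on the body outside its image.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Then $\chi(p_{1,0}/\epsilon)$ has compact support in $\bar N$, so
$$\int_{K/M}\chi(p_{1,0}/\epsilon)\prod_j|p_{j,0}|^{s_j}\,Dk=\int_{\bar N}\chi(e^{-\varpi_1H}/\epsilon)\,E_{-\lambda}\,D\bar n.$$
Let $\epsilon\to0$. On the left, $\chi(t/\epsilon)t^{s_1}\to t^{s_1}$ in $C^m$ on bounded subsets of $[0,\infty)$. On the right, dominated convergence applies, because the functions $(t\partial_t)^j\chi(t/\epsilon)$ are bounded uniformly in $\epsilon$. So the constant term is $I(\lambda)$. ∎

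## 5. The product formula

**Proposition 5.** *For deep $\lambda$ we have $I(\lambda)=c(\lambda)$, for some $\kappa\ne0$.*

*Proof.* **Rank reduction** (Gindikin–Karpelevich, [AS]). For a positive system $S$ put $\bar N(S)=\bar N\cap N_S\cong N_S/(N_S\cap N)$. The function
$$g\mapsto\int_{\bar N(S)}E_{-\lambda}(g\bar n)\,D\bar n$$
is left $K$-invariant and right $N_S$-invariant, and has $A$-weight $-\lambda-\rho_S$. It therefore equals $I_S(\lambda)e^{-(\lambda+\rho_S)H_S}$ for a scalar $I_S(\lambda)$.

Pass from $\Sigma^+$ to $-\Sigma^+$ by crossing each root hyperplane once. Suppose that the step from $S$ to $S'$ reverses the indivisible root $\alpha\in\Sigma^+$. Then $\bar N(S')=\bar N_\alpha\ltimes\bar N(S)$, where $\bar N_\alpha=\exp(\mathfrak g^{-\alpha}+\mathfrak g^{-2\alpha})$. Hence
$$I_{S'}(\lambda)=I_S(\lambda)\int_{\bar N_\alpha}e^{-(\lambda+\rho_S)H_S}\,D\bar n.\tag{5.1}$$
By (2.1), $h_\alpha$ lies in the derived algebra of the centraliser of $\ker\alpha$. So it has supertrace zero on the sum of the remaining root spaces of $S$. This gives
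$$\langle\rho_S,\alpha\rangle=(\tfrac12m_\alpha+m_{2\alpha})\langle\alpha,\alpha\rangle.$$

**Isotropic $\alpha$.** Here $2\alpha\notin\Sigma$. For a point $Y$ of $\mathfrak g^{-\alpha}$, the element $[Y,\theta Y]$ commutes with $Y$ and $\theta Y$. Thus
$$e^Y=e^{Y+\theta Y}e^{[Y,\theta Y]/2}e^{-\theta Y},\qquad H_S(e^Y)=-\tfrac12(Y,\theta Y)h_\alpha.$$
The integral in (5.1) is Gaussian in $2n_\alpha$ odd variables. It is a nonzero multiple of $\langle\lambda,\alpha\rangle^{n_\alpha}$.

**Anisotropic $\alpha$.** We adapt the $SU(2,1)$ reduction of Helgason and Schiffmann. Let $Y,Z$ be points of $\mathfrak g^{-\alpha},\mathfrak g^{-2\alpha}$. Put
$$h=h_\alpha/\langle\alpha,\alpha\rangle,\qquad y=-\langle\alpha,\alpha\rangle(Y,\theta Y),\qquad z=-\langle\alpha,\alpha\rangle(Z,\theta Z).$$
We claim that
$$H_S(e^{Y+Z})=\tfrac12\log\big((1+y/2)^2+2z\big)\,h.\tag{5.2}$$

Put $Z_1=[\theta Y,Z]$ and $Z_2=[\theta Y,Z_1]$. Since $(\theta Y,Z_1)=0$, the element $Z_2$ is orthogonal to $\mathfrak a$, so it lies in $\mathfrak m$. As $3\alpha\notin\Sigma$, (2.1) and the Jacobi identity give
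$$[Y,\theta Y]=yh,\quad [Y,Z_1]=-2yZ,\quad [Y,Z_2]=-3yZ_1,\quad [Y,\theta Z_1]=Z_2,$$
$$[Z,\theta Z]=2zh,\quad[Z,\theta Z_1]=2zY,\quad [Z,Y]=[Z,Z_1]=[Z,Z_2]=0.$$
So the $\mathbb Q[y,z]$-span of $h,Y,Z,Z_1,Z_2,\theta Y,\theta Z,\theta Z_1$ is closed under brackets and under the Iwasawa projections. The formulas expressing this do not depend on $\mathfrak g$.

By the Campbell–Hausdorff formula, the Taylor coefficients of $t\mapsto H_S(e^{t(Y+Z)})$ are therefore universal polynomials in $y,z$, times $h$. In $SU(2,1)$ the pair $(y,z)$ takes all positive values, and (5.2) holds there [H1, Ch. IX, Theorem 3.8]. So (5.2) holds in general, by analyticity.

Let $\mathcal R_sg=\Gamma(s)^{-1}\int_0^\infty t^{s-1}g(t)\,dt$, continued in $s$ by $\mathcal R_sg=-\mathcal R_{s+1}g'$. Consider a nondegenerate quadratic form $q$ on $\mathbb R^{p|2n}$ that is positive on the body. Integrating first over the odd variables and then radially shows that $\int g(q)$ is a nonzero constant times $\mathcal R_{(p-2n)/2}\,g$; compare [AP1, §2.7]. Also
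$$\mathcal R_s(b+t)^{-\sigma}=b^{s-\sigma}\,\Gamma(\sigma-s)/\Gamma(\sigma).$$

Apply this first to $Z$ and then to $Y$, with $2\sigma=\lambda_\alpha+\frac12m_\alpha+m_{2\alpha}$. The integral in (5.1) is a nonzero constant times
$$\frac{\Gamma(\sigma-m_{2\alpha}/2)}{\Gamma(\sigma)}\cdot\frac{\Gamma(\lambda_\alpha)}{\Gamma(2\sigma-m_{2\alpha})}.$$
By the duplication formula, this is a nonzero multiple of the $\alpha$-factor of (1.1). ∎

## 6. Symmetry of the spherical transform

For a root $\alpha$, let $L$ be the connected centraliser of $\ker\alpha$ in $G$. Put $K_L=K\cap L$ and $X_L=K_L\backslash L$. This pair satisfies the assumptions of §1.1.

**Lemma 6.** *Let $f\in C_c^\infty(X)^K$. Then $\tilde f$ is $W$-invariant. For each root $\alpha$, it is also the spherical transform of some $f^L\in C_c^\infty(X_L)^{K_L}$. Moreover, $\psi_{w\lambda}=\psi_\lambda$ on $A^+$.*

*Proof.* Keep $Dx$ fixed. We show that $\tilde f$ does not depend on the positive system.

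Take two chambers adjacent along $\ker\alpha$. Their nilpotent groups are $N_LN'$ and $\theta(N_L)N'$, with $N'$ normalised by $L$. Let $\chi$ be the positive square root of the Berezinian of $\operatorname{Ad}$ on $\mathfrak n'$, a character of $L$. Since $\theta\mathfrak n'$ is dual to $\mathfrak n'$, we have $\chi\circ\theta=\chi^{-1}$. So $\chi=1$ on $K_L$, and
$$f^L(l)=\chi(l)\int_{N'}f(ln')\,Dn'$$
lies in $C_c^\infty(X_L)^{K_L}$. We have $X\cong X_L\times N'$, with $Dx=\chi^2Dx_L\,Dn'$ after scaling $Dn'$. Hence, for both chambers, $\tilde f$ is the transform of $f^L$ for the corresponding positive system of $L$.

The involution $\theta$ preserves $Dx_L$, because it acts by $-1$ on the tangent space at $o$, whose odd dimension is even. Also $f^L(\theta l)=f^L(l^{-1})$, since both sides are bi-$K_L$-invariant and agree on $A$. So the transform for $\theta(N_L)$ equals
$$\int f^L\big((an)^{-1}\big)a^{\lambda+\rho_L}da\,Dn=\int f^L(na)\,a^{-\lambda-\rho_L}da\,Dn=\int f^L(an)\,a^{-\lambda+\rho_L}da\,Dn,$$
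with all integrals over $A\times N_L$. The last expression is the transform for $N_L$.

Any two chambers are joined by a chain of adjacent ones, so $\tilde f$ is independent of the chamber. Translating by a representative of $w$ in $K_0$ gives $\tilde f(w\lambda)=\tilde f(\lambda)$. Every $\ker\alpha$ is a wall of some chamber, which gives the second claim. The third follows from (2.3). ∎

## 7. Proofs of Theorems A and B

**Step 1: formal orthogonality.** Expand $\delta,\delta_0,\delta_1$ in powers of the $e^{-2\alpha}$, $\alpha>0$. For a formal series, let $[\,\cdot\,]$ denote the coefficient of $e^0$. Derivatives have no constant term, so $[\delta\,(\mathcal Lu)v]=[\delta\,u\,\mathcal Lv]$.

For generic $\lambda$ and $\nu\in\Lambda$, comparison of eigenvalues and of leading terms gives
$$[\delta\,\Phi_{\lambda+2\nu}\Phi_{-\lambda}]=[\delta_0\,\Phi^0_{\lambda+2\nu}\Phi^0_{-\lambda}]=\begin{cases}1,&\nu=0,\\0,&\nu\ne0.\end{cases}\tag{7.1}$$
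By triangularity there is a unique formal expansion
$$\Phi_\lambda=\sum_{\tau\in\rho_1-2\Lambda^+}r_\tau(\lambda)\Phi^0_{\lambda+\tau},$$
and each $r_\tau$ is rational.

**Step 2: the coefficients.** Put $b_\tau=0$ and $d_\tau=0$ outside the index sets of Proposition 2. Apply (3.4) to all $f\in C_c^\infty(A^+)$. By (2.3),
$$\delta_1\,\phi^0_\mu=\sum_\tau b_\tau(-\mu)\,\psi_{\mu+\tau}\quad\text{on }A^+.\tag{7.2}$$
Take asymptotic expansions in (7.2) and (3.5), using Lemma 4 and Proposition 5. We obtain the formal identities
$$c^0(\mu)\,\delta_1\Phi^0_\mu=\sum_\tau b_\tau(-\mu)\,c(\mu+\tau)\,\Phi_{\mu+\tau},\tag{7.3}$$
$$c(\lambda)\Phi_\lambda=\sum_\tau d_\tau(\lambda)\,c^0(\lambda+\tau)\,\Phi^0_{\lambda+\tau}.\tag{7.4}$$

Multiply (7.3) by $\delta\,\Phi_{-\mu-\tau}$ and take constant terms. By (7.1),
$$c^0(\mu)\,r_\tau(-\mu-\tau)=b_\tau(-\mu)\,c(\mu+\tau).$$
Replace $\mu$ by $-\mu$, and compare coefficients in (7.4). For $\mu=\lambda+\tau$ this gives
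$$b_\tau(\mu)=\frac{c^0(-\mu)\,r_\tau(\lambda)}{c(-\lambda)},\qquad d_\tau(\lambda)=\frac{c(\lambda)\,r_\tau(\lambda)}{c^0(\mu)}=b_\tau(\mu)\,\frac{c(\lambda)c(-\lambda)}{c^0(\mu)c^0(-\mu)}.\tag{7.5}$$
In particular $r_\tau=0$ for $\tau\notin\mathcal T$. This proves **A(1)** and **B(1)**.

**Step 3: the expansion.** For a dense set of $\mu$, the functions $\psi_{\mu+\tau}$ with $\tau\in W\mathcal T$ are nonzero and have distinct eigenvalues. They are then linearly independent. Replacing $\mu$ by $w\mu$ in (7.2) and using Lemma 6, we get $b_{w\tau}(w\mu)=b_\tau(\mu)$.

By (1.1), $c(\lambda)c(-\lambda)$ is $W$-invariant. So (7.5) gives $d_{w\tau}(w\lambda)=d_\tau(\lambda)$. Now (3.5) shows that $\phi_{w\lambda}=\phi_\lambda$ on $X_0$, hence on $X$. By (C1) and (7.4), on $A_0^+$ we have
$$\phi_\lambda=\sum_{w}\sum_\tau d_{w\tau}(w\lambda)\,c^0(w\lambda+w\tau)\,\Phi^0_{w\lambda+w\tau}=\sum_wc(w\lambda)\Phi_{w\lambda}.$$
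This is **A(2)**.

**Step 4: the limit.** Let $\operatorname{Re}\lambda$ be strictly dominant and $h\in\mathfrak a^+$. Then $\operatorname{Re}(w\lambda-\lambda)(h)<0$ for $w\ne1$. So A(1) and A(2) give the limit, locally uniformly in $\lambda$ off a locally finite union of hyperplanes.

The factors of $c$ at singular roots are polynomials. Hence $c$ is holomorphic wherever $\operatorname{Re}\lambda$ is strictly dominant. Apply the maximum principle to $e^{-t(\lambda-\rho)(h)}\phi_\lambda(e^{th})-c(\lambda)$ on small discs whose boundaries avoid the hyperplanes. This proves **A(3)**.

**Step 5: the contour integral.** Suppose that some $d_\tau$ has a pole along a hyperplane $\mathcal H$. Since $\phi_\lambda$ is entire in $\lambda$, the leading polar part of (3.5) gives a nontrivial linear relation among the $\phi^0_{\lambda+\tau}$ at general points of $\mathcal H$.

By (C1), there are $w\in W$ and $\tau\ne\tau'$ with $w(\lambda+\tau)=\lambda+\tau'$ on all of $\mathcal H$. Thus $w$ is a reflection, and $\mathcal H$ is parallel to $\alpha^\perp$ for some $\alpha\in\Sigma_0$. By (7.5) and the product formulas for $c$ and $c^0$, the finitely many polar hyperplanes of the $b_\tau$ all have the form $\langle\mu,\alpha\rangle=\text{const}$ with $\alpha\in\Sigma$.

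Choose $C$ so large that, for $\eta$ as in B(2), all segments $[\eta,\eta+\tau]$ with $\tau\in\mathcal T$ are antidominant and the tubes over them avoid these hyperplanes. By (C2) and (3.4),
$$f(a)=\sum_{\tau\in\mathcal T}\int_{\eta+i\mathfrak a^*}b_\tau(\mu)\,\tilde f(\mu-\tau)\,\Phi^0_\mu(a)\,\frac{d\mu}{c^0(-\mu)}.$$

The function $\tilde f$ is the Laplace transform of $a^\rho\int_Nf(an)\,Dn\in C_c^\infty(A)$. So it decays rapidly on vertical strips, and we may move the contour of the $\tau$-term to $\eta+\tau+i\mathfrak a^*$. Substitute $\mu=\lambda+\tau$. By (7.5) and A(1), the integrands add up to $\tilde f(\lambda)\Phi_\lambda(a)/c(-\lambda)$. This proves **B(2)**. ∎

## 8. Proof of Theorem C

### 8.1 Injectivity and necessity

Injectivity follows from B(1). Let $f\in C_R^\infty(X)^K$. On $X_0$ we have $\operatorname{dist}(o,oan)\ge|\log a|$, so $\tilde f\in PW_R$. By Lemma 6, $\tilde f$ is $W$-invariant, and it suffices to check (Q) when $\Sigma=\{\pm\alpha\}$ with $\alpha$ singular. Put $n=n_\alpha$.

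*Isotropic $\alpha$.* For $F\in PW_R$, the function $t\mapsto F(\lambda+t\alpha)$ is the Laplace transform of a test function on $\mathbb R$. Taking the difference $F(\cdot+\alpha)-F(\cdot-\alpha)$ multiplies that test function by $\pm2\sinh$, which is an injective operation. So if any iterate of this difference vanishes on $\alpha^\perp$, then $F$ does. This proves the last sentence of Theorem C.

Direct substitution in $\mathcal L$ gives $\Phi_\lambda=e^\lambda(e^\alpha-e^{-\alpha})^n$. By B(1), the $n$-th difference of $\tilde f$ is a constant times $\langle\mu,\alpha\rangle^n\widehat{f_0}(\mu)$. Hence $\tilde f$ vanishes on $\alpha^\perp$.

*Anisotropic $\alpha$.* Here $K/M\cong\bar N$ is purely odd. We compute as in [AP1], using (5.2):
$$\begin{aligned}\phi_\lambda(a)&=a^{\lambda-\rho}\int_{\bar N}e^{(\lambda-\rho)H(a\bar na^{-1})-(\lambda+\rho)H(\bar n)}D\bar n\\&=C'\sum_{i=0}^n\binom{n+\lambda_\alpha}{i}\binom{n-\lambda_\alpha}{n-i}a^{\lambda+(n-2i)\alpha},\end{aligned}$$
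with $C'\ne0$. Thus $\operatorname{vol}(K/M)=\phi_\lambda(o)=C'\binom{2n}n\ne0$, and
$$\tilde f(\lambda)=\operatorname{vol}(K/M)^{-1}\int_Xf\phi_{-\lambda}\,Dx.$$
If $\lambda_\alpha=j\in\{1,\dots,n\}$, only the terms with $i\ge j$ survive. Shifting $i$ by $j$ shows that $\phi_\lambda=\phi_{\lambda-2j\alpha}$. This gives (Q).

### 8.2 An interpolation lemma

From now on, $F\in PW_R$ is $W$-invariant and satisfies (Q). For singular $\beta$ put
$$Q_\beta(\lambda)=\prod_{|j|\le n_\beta}\langle\lambda-j\beta,\beta\rangle.$$
Every multiple of $Q_\beta$ satisfies (Q) at $\beta$.

Let $Q$ be the product of all $Q_\beta$. It is $W$-invariant, and $J$ contains all its $W$-invariant polynomial multiples. So the values of $F$ at finitely many generic points can be matched by an element of $J$. On a hyperplane we need more.

**Lemma 7.** *Let $\mathcal H\subset\mathfrak a_{\mathbb C}^*$ be an affine hyperplane, $Z\subset\mathfrak a^*$ a finite set, and $m\ge1$. For all $\mu\in\mathcal H$ outside finitely many proper affine subspaces of $\mathcal H$, there is $P\in J$ such that $P-F$ vanishes to order $m$ on $\mu+Z$.*

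*Proof.* Sort the hyperplanes $w(\mathcal H+\sigma)$, for $w\in W$ and $\sigma\in Z$, by their direction $D$. Let $q_D$ be the product of the $m$-th powers of the equations of those with direction $D$. Let $Z_D$ be the set of the corresponding points $w(\mu+\sigma)$. Put
$$g_D=\prod_{D'\ne D}q_{D'}\prod_{\beta\text{ singular},\ \beta^\perp\ne D}Q_\beta .$$
No affine factor of $g_D$ is constant along $D$. So for general $\mu\in\mathcal H$, the polynomial $g_D$ has no zero on $Z_D$. If $D=\alpha^\perp$ for an anisotropic root $\alpha$, with reflection $s_\alpha$, it also has no zero on $s_\alpha Z_D$.

We construct a multiple $P_D$ of $g_D$ that satisfies (Q) and agrees with $F$ to order $m$ on $Z_D$. Condition (Q) is automatic at every $\beta$ with $\beta^\perp\ne D$. By (S2), at most one pair $\pm\alpha$ of singular roots has $\alpha^\perp=D$.

* If there is none, take $P_D=g_DP_1$, where $P_1$ is a Hermite interpolant of $F/g_D$.
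* If $\alpha$ is isotropic, then $F/\langle\lambda,\alpha\rangle$ is entire. Take $P_D=\langle\lambda,\alpha\rangle g_DP_1$, where $P_1$ interpolates $F/(\langle\lambda,\alpha\rangle g_D)$.
* If $\alpha$ is anisotropic, then $Q_\alpha$ has simple zeros and is odd under $s_\alpha$. Condition (Q) says that $Q_\alpha$ divides $F-F\circ s_\alpha$. So $F=F_1+Q_\alpha F_2$ with $F_1,F_2$ entire and $s_\alpha$-invariant. Put $g=g_D\cdot(g_D\circ s_\alpha)$ and take $P_D=g\,(P_1+Q_\alpha P_2)$. Here $P_i$ is an $s_\alpha$-invariant interpolant of $F_i/g$ on $Z_D\cup s_\alpha Z_D$.

For $D'\ne D$, the polynomial $P_{D'}$ vanishes to order $m$ on $Z_D$. So $\sum_DP_D$ satisfies (Q) and agrees with $F$ to order $m$ on $W(\mu+Z)$. Its $W$-average is the required $P$. ∎

### 8.3 Surjectivity

The plan is to transfer linear relations from distributions supported at $o$ to $F$. This is in the spirit of the Arthur–Campoli relations.

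**The functional.** By Lemma 1,
$$\mathcal F:=\bigoplus_{\lambda\text{ generic}}\mathcal PE_\lambda=\bigoplus_{\lambda\text{ generic}}\mathcal U(\mathfrak g)E_\lambda .$$
Define a $\mathfrak k$-invariant functional $T_F$ on $\mathcal F$ by
$$T_F(\varphi)=F(-\lambda)\,\varphi(o)\qquad(\varphi\in\mathcal U(\mathfrak g)E_\lambda).$$
We show that $T_F$ is integration against an element of $C_R^\infty(X)$.

Let $\mathcal U(\mathfrak g)$ act on functionals contragrediently. This extends its action on test functions. For $u\in\mathcal U(\mathfrak g)$, $k\in K_0$ and generic $\mu$, put
$$\Psi_u(\mu,k)=\big((\operatorname{Ad}(k^{-1})u)\,T_F\big)(\iota E^0_{-\mu}).$$
By Lemma 1, there is a finite set $Z\subset\Lambda$ such that
$$\Psi_u(\mu,k)=\sum_{\sigma\in Z}\gamma_{u,\sigma}(\mu,k)\,F(\mu+\sigma).\tag{8.1}$$
The $\gamma_{u,\sigma}$ do not depend on $F$. They are admissible in $\mu$, with values in a finite-dimensional subspace of $C^\infty(K_0)$.

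**The polynomial case.** Replace $F$ for a moment by $P\in J$. By (HC) and (3.2), $T_P$ is the restriction of a $K$-invariant distribution $\omega$ supported at $o$. Then $\Psi_u$ is the transform, in the sense of (C3), of the compactly supported distribution $(u\omega)\circ\iota$ on $X_0$. So it has the following properties.

1. It is entire in $\mu$.
2. It is right $M_0$-invariant in $k$ and satisfies the $W$-symmetry in (C3).
3. For $Y\in\mathfrak g_0$ we have $\Psi_{Yu}(\mu,\cdot)=\pi_\mu(Y)\Psi_u(\mu,\cdot)$. Here $\pi_\mu$ is the principal series action, which satisfies $\widehat{Y\varphi}(\mu,\cdot)=\pi_\mu(Y)\hat\varphi(\mu,\cdot)$.

**Transfer to $F$.** At a fixed generic $\mu$, properties 2 and 3 involve only the values of $F$ at finitely many generic points. These values can be matched by some $P\in J$, so both properties hold for $F$.

For property 1, let $\mathcal H$ be a polar hyperplane of the coefficients in (8.1), with pole order at most $m$. Choose a general point of $\mathcal H$ lying on no other polar hyperplane, and take $P$ from Lemma 7. Near that point, multiply (8.1) by the $m$-th power of an equation of $\mathcal H$. The result is holomorphic.

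This product agrees to order $m$ at the point with the corresponding product for $P$, which vanishes to order $m$ along $\mathcal H$. So the product for $F$ vanishes to order $m$ at every general point of $\mathcal H$. Hence $\Psi_u$ has no pole along $\mathcal H$, and $\Psi_u$ is entire.

The $PW_R$ estimates are preserved by real translations and by multiplication with polynomials. By the Ehrenpreis–Malgrange lemma, they are also preserved by division by a polynomial when the quotient is entire. So $\Psi_u\in PW_R$, uniformly in $k$.

By (C3), $\Psi_u=\widehat{f_u}$ for a unique $f_u\in C_R^\infty(X_0)$. Property 3 gives
$$f_{vu}=vf_u\qquad(v\in\mathcal U(\mathfrak g_0)).$$

**Assembling the superfunction.** Since $X=A\times N$, Koszul's description of superfunctions on $N$ gives
$$C^\infty(X)\cong\operatorname{Hom}_{\mathfrak n_0}\big(\mathcal U(\mathfrak n),C^\infty(X_0)\big).$$
So there is a unique $f\in C_R^\infty(X)$ with $(uf)|_{X_0}=f_u$ for all $u\in\mathcal U(\mathfrak n)$. For $v\in\mathcal U(\mathfrak g_0)$ and $u\in\mathcal U(\mathfrak n)$, (3.3) gives
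$$\int_X(vuf)\,\iota E^0_{-\mu}\,Dx=\widehat{f_{vu}}(\mu,1)=(vu\,T_F)(\iota E^0_{-\mu}).$$
Thus $f$ and $T_F$ agree on $\mathcal U(\mathfrak n)\,\iota\big(\mathcal U(\mathfrak g_0)E^0_{-\mu}\big)$ for all generic $\mu$. By Lemma 1 for $G_0$, they agree on $\mathcal U(\mathfrak n)(\xi\mathcal P)\,E_\lambda$ for all generic $\lambda$.

By the Leibniz rule, $\mathcal U(\mathfrak n)(\xi\mathcal P)$ is an ideal of $\mathcal P$. It is stable under the left-invariant vector fields, hence under all polynomial vector fields. Differentiating $\xi$ in all odd coordinates shows that it contains $1$. So it equals $\mathcal P$, and $f=T_F$ on $\mathcal F$.

For $Y\in\mathfrak k$, it follows that $Yf$ integrates to zero against $\mathcal PE_\lambda$ for generic $\lambda$, and by continuity for all $\lambda$. Since $Yf$ has compact support, $Yf=0$. As $K_0$ is connected, $f$ is $K$-invariant. Finally, $\tilde f(\lambda)=T_F(E_{-\lambda})=F(\lambda)$ for generic $\lambda$, hence for all $\lambda$. ∎
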